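\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\alb}{\mathrm{alb}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{On correspondences of surfaces acting on $\CH_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

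\begin{document}

\begin{abstract}
The generalized Bloch conjecture predicts that a correspondence which kills the holomorphic $2$-forms of a surface is zero on Albanese kernels. Finite dimensionality of motives yields nilpotence in place of vanishing. We prove the vanishing for all antisymmetric self-correspondences of abelian surfaces and of K3 surfaces with finite dimensional motive, including all quartic and all elliptic K3 surfaces. On these surfaces we deduce the conjecture for differences of similitudes, and for polynomials in any correspondence with a non-real eigenvalue on $H^{2,0}$. When the Picard number is odd, any two correspondences commute on the Albanese kernel.

We also prove the conjecture for correspondences of degree at most $d^2/64$ from an arbitrary variety to an arbitrary smooth surface of degree $d\geq 40$ in $\PP^3$, and similarly for surfaces in rationally connected threefolds.
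\end{abstract}

\maketitle

\section{Introduction}

Varieties are defined over $\CC$ unless another field is named.

For a smooth projective variety $X$, let $\CH_0(X)_\alb$ be the group of classes of zero-cycles of degree zero whose sum in the Albanese variety vanishes. It is a $\QQ$-vector space by \cite{Roj80}. For a surface with $p_g>0$ it is infinite dimensional in the sense of Mumford \cite{Mum69}. Bloch \cite{Blo10} proposed that it is nevertheless governed by the $2$-forms.

\begin{conj}\label{conj}
Let $S$ be a smooth projective surface, $X$ a smooth projective variety and $\Gamma\in\CH^2(X\times S)_\QQ$. If $\Gamma^*H^{2,0}(S)=0$, then $\Gamma_*\colon\CH_0(X)_\alb\to\CH_0(S)_\alb$ is zero.
\end{conj}

The case $p_g(S)=0$ is proved in \cite{BKL76} for $\kappa(S)\le 1$, and in general in the preprint \cite{OAI1}. For $p_g(S)>0$, most work concerns the difference between the diagonal and the graph of a symplectic automorphism. Voisin \cite{Voi12} and Huybrechts \cite{Huy12} treated automorphisms of finite order of K3 surfaces. Du and Liu \cite{DL23}, whose paper is our starting point, treated surfaces of Kodaira dimension one outside the cases $p_g=q\in\{1,2\}$. All symplectic automorphisms and many derived autoequivalences of K3 surfaces are covered by \cite{LYZ23,CL26}, and derived equivalences of twisted abelian surfaces by \cite{CLZ26}.

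Much less is known about an arbitrary cycle $\Gamma$ on $S\times S$. If the motive of $S$ is finite dimensional, the hypothesis of Conjecture~\ref{conj} makes $\Gamma_*$ nilpotent on $\CH_0(S)_\alb$ \cite{Kim05}. This suffices for automorphisms of finite order, as in \cite[Section~5]{DL23}, but leaves the conjecture open even for abelian surfaces. Our aim is to obtain actual vanishing for cycles that need not come from automorphisms or equivalences.

Suppose $p_g(S)=1$ and $\Gamma\in\CH^2(S\times S)_\QQ$. The \emph{multiplier} $\mu(\Gamma)\in\CC$ is the scalar by which $\Gamma_*$ acts on $H^{2,0}(S)$. We write $\Gamma^t$ for the transpose, so that $\Gamma^*=(\Gamma^t)_*$. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $S$ be an abelian surface, or a projective K3 surface with finite dimensional Chow motive. If $\Gamma\in\CH^2(S\times S)_\QQ$ has real multiplier, then
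\[
\Gamma_*=\Gamma^*\quad\text{on }\CH_0(S)_\alb .
\]
Equivalently, Conjecture~\ref{conj} holds for all self-correspondences of $S$ with $\Gamma^t=-\Gamma$.
\end{thm}

The hypothesis holds for smooth quartics, for elliptic K3 surfaces, and for K3 surfaces of Picard number at least four; see Proposition~\ref{prop:quartic}.

We call $\Gamma$ a \emph{similitude} if $\Gamma^*\Gamma_*$ is a nonzero rational multiple of the identity of $\CH_0(S)_\alb$. Graphs of dominant rational self-maps are similitudes. So are the correspondences attached to twisted derived autoequivalences of K3 surfaces \cite{Huy19,FV21}.

\begin{thm}\label{thm:cons}
Let $S$ be as in Theorem~\ref{thm:main}, and let $\Gamma,\Gamma'\in\CH^2(S\times S)_\QQ$. The following identities hold on $\CH_0(S)_\alb$.
\begin{enumerate}
\item If $\Gamma$ and $\Gamma'$ are similitudes with the same multiplier, then $\Gamma_*=\Gamma'_*$.
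\item Suppose $\mu(\Gamma)\notin\RR$. If $\mu(\Gamma')=0$ and $\Gamma'_*$ commutes with $\Gamma_*$, then $\Gamma'_*=0$. In particular, $\Gamma_*$ is killed by the minimal polynomial of $\mu(\Gamma)$ over $\QQ$.
\item If all multipliers on $S$ are real, for example if the Picard number is odd, then $\Gamma_*\Gamma'_*=\Gamma'_*\Gamma_*$.
\item If some multiplier on $S$ is not real, and $\mu(\Gamma)=\mu(\Gamma')=0$, then $\Gamma_*\Gamma'_*=0$.
\end{enumerate}
\end{thm}

When $p_g(S)$ is large, a different argument allows any $X$ and needs no symmetry, but requires a bound on the degree. The \emph{degree} of an integral cycle $\Gamma=\sum n_i\Gamma_i$ of codimension two on $X\times S$ is $\sum|n_i|\deg(\Gamma_i\to X)$, where components not dominating $X$ count zero.

\begin{thm}\label{thm:large}
Let $Z\subset\PP^N$ be a smooth rationally connected projective threefold with hyperplane class $H$. Choose an integer $a\geq3$ such that $K_Z+aH$ is globally generated and $Z$ is cut out by forms of degree $a$. Let $S\in|dH|$ be smooth, with $d\geq10a$. Then Conjecture~\ref{conj} holds for every $X$ and every $\Gamma$ of degree at most $d^2/(16a)$.
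\end{thm}

For $Z=\PP^3$ one can take $a=4$. We do not prove Conjecture~\ref{conj} in full. Theorem~\ref{thm:main} leaves the symmetric correspondences open in general, and we cannot remove the degree bound from Theorem~\ref{thm:large}.

Theorem~\ref{thm:main} rests on one observation. The antisymmetric endomorphisms of the transcendental motive of a K3 surface as above embed in $\End(A)_\QQ$, where $A$ is the Kuga--Satake variety, and endomorphisms of $A$ are detected by cohomology. We use here the algebraicity of the Kuga--Satake correspondence, proved in the preprint \cite{OAI2}. For Kummer surfaces, which suffice for the case of abelian surfaces, it is classical \cite{Mor85}. The Clifford algebra computation is standard \cite{Del72}. The expectation that the exterior square of the transcendental motive has positive coniveau is due to Voisin \cite{Voi96}, and Kuga--Satake varieties were applied to her conjecture in \cite{Lat16}.

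Theorem~\ref{thm:large} uses the Cayley--Bacharach property of the fibers of $\Gamma$. This method was applied by Lopez and Pirola \cite{LP95} to effective correspondences of degree up to about $2d$ on surfaces in $\PP^3$. It was developed in \cite{BDELU17,LU22,LSU23} in connection with degrees of irrationality. We combine it with a descent on the coefficients of $\Gamma$.

\section{Self-correspondences and the transcendental motive}

We use contravariant Chow motives with rational coefficients. Let $S$ be a smooth projective surface, and let $T\subset H^2(S,\QQ)$ be the orthogonal complement of $\NS(S)_\QQ$. By \cite[Sections 7.2 and 7.4]{KMP07}, there is a projector $\pi=\pi^t$ defining a summand $t(S)$ of $h(S)$ with the following properties.
\begin{itemize}
\item The cohomology of $t(S)$ is $T$, and $\pi_*$ projects $\CH_0(S)_\QQ$ onto $\CH_0(S)_\alb$.
\item The map $\Gamma\mapsto\pi\Gamma\pi$ is a surjective ring homomorphism
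\[
\CH^2(S\times S)_\QQ\longrightarrow R(S):=\End(t(S)).
\]
It commutes with transposition, and kills every subvariety that fails to dominate one of the factors.
\end{itemize}
The actions of $\Gamma$ on $T$ and on $\CH_0(S)_\alb$ depend only on its image in $R(S)$.

Recall also from \cite{Kim05} that finite dimensional motives are stable under sums, summands and tensor products, and include the motives of abelian varieties. Their homologically trivial endomorphisms are nilpotent \cite[Proposition~7.5]{Kim05}.

\begin{lem}\label{lem:R}
Suppose $p_g(S)=1$, and let $\mathfrak n$ be the kernel of $\mu\colon R(S)\to\CC$.
\begin{enumerate}
\item The algebra $R(S)$ acts faithfully on $\CH_0(S)_\alb$.
\item One has $\mu(\gamma^t)=\overline{\mu(\gamma)}$, and $\mathfrak n$ is the ideal of homologically trivial elements.
\item If $h(S)$ is finite dimensional, every $\gamma\notin\mathfrak n$ is invertible.
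\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\gamma=\pi\gamma\pi$ kills $\CH_0(S)_\alb$, it kills $\CH_0(S)_\QQ$. By the argument of Bloch and Srinivas \cite{BS83}, it is represented by a cycle on $D\times S$ for a curve $D\subset S$. Its image in $R(S)$, which is $\gamma$, is therefore zero.

(2) For a nonzero $2$-form $\omega$ we have $\int\gamma_*\omega\wedge\bar\omega=\int\omega\wedge\overline{\gamma^t_*\omega}$, which gives the formula. If $\mu(\gamma)=0$, the kernel of $\gamma$ on $T$ is a rational Hodge substructure containing $H^{2,0}(S)$, and hence equals $T$.

(3) The number $\mu(\gamma)$ is an eigenvalue of $\gamma$ on $T$, so it is algebraic. Let $P$ be its minimal polynomial. Then $P(\gamma)$ lies in $\mathfrak n$ and is nilpotent. As $P(0)\neq0$, the element $\gamma$ is invertible.
\end{proof}

Thus, for $X=S$, Conjecture~\ref{conj} asserts that $\mathfrak n=0$.

\section{Reduction to the Kuga--Satake variety}\label{sec:KS}

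The goal of this section is the following form of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:skew}
Let $S$ be as in Theorem~\ref{thm:main}. Then $\nu^t=\nu$ for every $\nu\in\mathfrak n$.
\end{prop}

We first consider an arbitrary projective K3 surface $S$. Let $q$ be the intersection form on $T$, and let $V=C^+(T,q)$ be the even Clifford algebra. The Kuga--Satake variety is an abelian variety $A$ with $H^1(A,\QQ)=V$ \cite{Del72}. Fix $e\in T$ with $q(e)\neq0$. A polarization embeds $\End(V)$ in $H^2(A\times A,\QQ)$.

\begin{thm}[\cite{OAI2}]\label{thm:KS}
The map $T\to\End(V)$, $v\mapsto(x\mapsto vxe)$, is induced by a rational algebraic cycle on $S\times A\times A$.
\end{thm}

Put
\[
\tau=t(S)(1),\qquad \mathcal E=h^1(A)\otimes h^1(A)^\vee .
\]
Since $\pi=\pi^t$, the intersection pairing identifies $\tau$ with its dual. Under the resulting isomorphism $R(S)=\Hom(\one,\tau\otimes\tau)$, transposition is the exchange of the two factors. Hence
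\begin{equation}\label{eq:skew}
\{\gamma\in R(S)\mid\gamma^t=-\gamma\}=\Hom(\one,\textstyle\bigwedge^2\tau).
\end{equation}
The motive $\mathcal E$ is the internal endomorphism algebra of $h^1(A)$. It has a composition morphism $\mathcal E\otimes\mathcal E\to\mathcal E$, and the trace pairing identifies it with its dual. We normalize the sign so that this pairing is $(f,g)\mapsto\tr(fg)$ on $\End(V)$. Moreover
\begin{equation}\label{eq:faithful}
\Hom(\one,\mathcal E)=\End(h^1(A))=\End(A)_\QQ^{\mathrm{op}}\hookrightarrow\End(V);
\end{equation}
see \cite[Sections 4 and 5]{Sch94}. Theorem~\ref{thm:KS} gives a morphism of Chow motives $c\colon\tau\to\mathcal E$ inducing $c(v)(x)=vxe$ on cohomology.

\begin{lem}\label{lem:clifford}
Let $u$ be the composite
\[
\textstyle\bigwedge^2\tau\longrightarrow\tau\otimes\tau\xrightarrow{c\otimes c}\mathcal E\otimes\mathcal E\longrightarrow\mathcal E .
\]
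Then $c^\vee c\in\End(\tau)$ and $u^\vee u\in\End(\bigwedge^2\tau)$ act on cohomology by nonzero rational scalars.
\end{lem}

\begin{proof}
Write $L_y$ for left multiplication by $y\in V$ on $V$. For $v,w\in T$ we have
\[
c(v)c(w)=q(e)L_{vw}.
\]
Let $v_1,\dots,v_n$ be an orthogonal basis of $T$. The products of an even number of distinct $v_i$, taken in increasing order, form a basis of $V$. Left multiplication by a nonempty such product permutes the corresponding lines and fixes none of them, so it has trace zero. Therefore
\[
\tr(c(v)c(w))=q(e)\dim V\cdot q(v,w),
\]
which proves the assertion for $c^\vee c$.

The elements $b_{ij}=v_i\otimes v_j-v_j\otimes v_i$, for $i<j$, form an orthogonal basis of $\bigwedge^2T$, with $(b_{ij},b_{ij})=2q(v_i)q(v_j)$. We have $u(b_{ij})=2q(e)L_{v_iv_j}$. By the same observation, these images are orthogonal for the trace pairing, and
\[
\tr(u(b_{ij})^2)=-4q(e)^2\dim V\cdot q(v_i)q(v_j).
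\]
So $u^\vee u$ acts by $-2q(e)^2\dim V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:skew}]
Let $S$ be a K3 surface with finite dimensional motive. Then $\bigwedge^2\tau$ is finite dimensional. By Lemma~\ref{lem:clifford}, $u^\vee u$ is a nonzero scalar plus a nilpotent endomorphism, so it is invertible. Hence $u$ has a left inverse in the category of Chow motives.

Let $\nu\in\mathfrak n$ and $\gamma=\nu-\nu^t$. By \eqref{eq:skew} and Lemma~\ref{lem:R}(2), $\gamma$ is a homologically trivial morphism $\one\to\bigwedge^2\tau$. Then $u\circ\gamma\colon\one\to\mathcal E$ is homologically trivial, and it vanishes by \eqref{eq:faithful}. Applying the left inverse of $u$, we get $\gamma=0$.

Now let $S$ be an abelian surface and $S'$ its Kummer surface. The involution $-1$ acts as the identity on $h^2(S)$ \cite[Section~5]{Sch94}, and so on $t(S)$. The quotient map thus induces an isomorphism $p^*\colon t(S')\to t(S)$ with inverse $\frac12(p^*)^t$. It follows that $h(S')$ is finite dimensional, and that $R(S)\cong R(S')$ compatibly with transposition and multipliers. We conclude by the previous case.
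\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma\in R(S)$ have real multiplier. Then $\gamma-\gamma^t$ lies in $\mathfrak n$ by Lemma~\ref{lem:R}(2). It is antisymmetric, and also symmetric by Proposition~\ref{prop:skew}, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
By Lemma~\ref{lem:R}(1), we may work with the images $\gamma,\gamma'\in R(S)$.

(1) Taking multipliers shows that $\gamma^t\gamma=\gamma'^t\gamma'=|\mu(\gamma)|^2\neq0$. So $\gamma$ and $\gamma'$ are invertible, and $w=\gamma\gamma'^{-1}$ satisfies $w^tw=1$ and $\mu(w)=1$. Theorem~\ref{thm:main} gives $w^t=w$, whence $(w-1)(w+1)=0$. The element $w+1$ has multiplier $2$ and is invertible. Thus $w=1$.

For (2) and (4), let $\gamma_0$ be any element with non-real multiplier, and put $g=\gamma_0-\gamma_0^t$. Then $g^t=-g$, and $g$ is invertible by Lemma~\ref{lem:R}. For $\nu\in\mathfrak n$, apply Proposition~\ref{prop:skew} to $\nu$ and to $g\nu\in\mathfrak n$. This gives
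\begin{equation}\label{eq:anti}
g\nu=(g\nu)^t=-\nu g .
\end{equation}
Consequently an element of $\mathfrak n$ that commutes with $g$ is zero.

(2) Take $\gamma_0=\gamma$. The element $\gamma'\in\mathfrak n$ is symmetric and commutes with $\gamma$. By transposition it commutes with $\gamma^t$, hence with $g$, so it is zero. The last assertion is the case $\gamma'=P(\gamma)$, with $P$ the minimal polynomial of $\mu(\gamma)$.

(4) By \eqref{eq:anti}, the element $\gamma\gamma'\in\mathfrak n$ commutes with $g$, so it is zero.

(3) Here Theorem~\ref{thm:main} says that transposition is the identity of $R(S)$. Hence $\gamma\gamma'=(\gamma\gamma')^t=\gamma'\gamma$. Finally, suppose that the Picard number is odd. Then $\dim T$ is odd. The number field $\mu(R(S))\cong R(S)/\mathfrak n$ acts on $T$, so it has odd degree. It is stable under complex conjugation, which must therefore act trivially on it.
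\end{proof}

\begin{rmk}
The argument cannot be repeated with $\mathrm{Sym}^2\tau$. Its cohomology contains the Hodge type $(2,-2)$, which does not occur in $\End(H^1(A,\QQ))$ for any abelian variety $A$.
\end{rmk}

\section{K3 surfaces isogenous to quartics}

We check the hypothesis of Theorem~\ref{thm:main} in the cases listed in the introduction. This is a direct combination of Theorem~\ref{thm:KS} with Voisin's spreading argument \cite{Voi13}, and we claim no novelty for it; compare \cite{Gu26} for Heisenberg-invariant quartics.

\begin{prop}\label{prop:quartic}
Let $S$ be a projective K3 surface such that $\NS(S)_\QQ$ contains a class of square $4$. Then $h(S)$ is finite dimensional. This applies if $S$ is a quartic, is elliptic, or has Picard number at least four.
\end{prop}

\begin{proof}
Let $Y$ be the generic quartic surface, defined over the function field $k$ of $|\mo_{\PP^3}(4)|$. Off the diagonal, the fiber square of the universal quartic is a projective bundle over $\PP^3\times\PP^3$ minus its diagonal. By localization, $\CH^2(Y\times Y)_\QQ$ is spanned by $\Delta_Y$, $h_1^2$, $h_1h_2$ and $h_2^2$, where the $h_i$ are the hyperplane classes. These four classes are independent in the $\ell$-adic cohomology over $\bar k$.

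Since $\bar k\cong\CC$, we may apply Lemma~\ref{lem:clifford} to $Y_{\bar k}$. The assertion on $c^\vee c$ shows that $\Delta_Y$ is homologous to a correspondence factoring through the sum of $\mathcal E(-1)$ and Tate motives. Average this correspondence over its finitely many Galois conjugates. The result is defined over $k$, is homologous to $\Delta_Y$, and factors over $\bar k$ through a finite dimensional motive. By the first paragraph it equals $\Delta_Y$.

So $h(Y_{\bar k})$ is finite dimensional. Its cohomology is even and has dimension $24$, so $\bigwedge^{25}h(Y_{\bar k})=0$. This relation specializes to every smooth quartic.

Now let $S$ be as in the statement, and let $\ell$ be a primitive class of square $4$ in the K3 lattice $\Lambda$. By Witt's theorem, there is an isometry $H^2(S,\QQ)\cong\Lambda_\QQ$ taking the given class to $\ell$. The group $\mathrm{SO}(\ell^\perp)(\QQ)$ is dense in $\mathrm{SO}(\ell^\perp)(\RR)$, which acts transitively on the period domain. The periods of smooth quartics form a nonempty open subset of this domain. Hence there are a smooth quartic $S'$ and a Hodge isometry $H^2(S,\QQ)\cong H^2(S',\QQ)$. By \cite[Theorem~0.2]{Huy19}, such an isometry implies $h(S)\cong h(S')$.

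Finally, a nondegenerate rational quadratic form represents $4$ if it is isotropic. By Meyer's theorem it also does so if it is indefinite of rank at least four.
\end{proof}

\section{Surfaces of large degree}

In this section we prove Theorem~\ref{thm:large}. We begin with two facts about finite sets in $\PP^N_K$, where $K$ is algebraically closed of characteristic zero.

A finite set $\Sigma$ satisfies $\mathrm{CB}(m)$ if every form of degree $m$ vanishing at all but one of its points vanishes at all of them. This implies $\mathrm{CB}(k)$ for $0\le k\leq m$. A nonempty set satisfying $\mathrm{CB}(m)$ has at least $m+2$ points.

\begin{lem}[cf.~\cite{BGM94}]\label{lem:curve}
Let $\Sigma$ be a nonempty set of $r\leq m^2/9$ points satisfying $\mathrm{CB}(m)$. Then $\Sigma$ lies on a reduced curve of degree at most $3r/m$.
\end{lem}

\begin{proof}
Let $I$ be the ideal of $\Sigma$ in the homogeneous coordinate ring $B$ of $\PP^N_K$. Let $\delta(j)=\dim(B/(I,\ell))_j$ for a linear form $\ell$ vanishing nowhere on $\Sigma$. This is the first difference of the Hilbert function of $\Sigma$, so it does not depend on $\ell$, and $\sum\delta(j)=r$. Since $\Sigma$ imposes dependent conditions in degree $m$, we have $\delta(j)\geq1$ for $0\leq j\leq m+1$.

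Put $n=\lfloor m/3\rfloor$. Some $j\in[n,2n]$ has $\delta(j)\leq 3r/m$, and then $\delta(j)\leq n\leq j$. Macaulay's theorem \cite[Theorem~4.2.10]{BH} shows that $\delta$ is non-increasing from $j$ on. Among the $n+1$ positive integers $\delta(j),\dots,\delta(j+n)$, two consecutive ones are therefore equal:
\[
\delta(k)=\delta(k+1)=s,\qquad s\leq k<m,\qquad s\leq3r/m .
\]
Let $J$ be the ideal generated by $I_k$, and $Y\supset\Sigma$ the scheme it defines. Choose $\ell$ to avoid the associated points of $Y$ as well. Gotzmann's persistence theorem \cite[Theorem~4.3.3]{BH} gives $\dim(B/(J,\ell))_i=s$ for all $i\geq k$. So $W=Y\cap\{\ell=0\}$ is finite of length $s$, and the positive-dimensional part of $Y$ is a curve of degree $s$.

It remains to exclude that a point of $\Sigma$ is isolated in $Y$. Consider the sequence
\[
0\to\mi_Y(i-1)\to\mi_Y(i)\to\mi_W(i)\to0,
\]
where $\mi_W$ is the ideal sheaf of $W$ in the hyperplane. For $i\geq k\geq s$, both $H^0(\mi_W(i))$ and the image of $J_i$ have codimension $s$ in $(B/\ell)_i$. So the last map is onto on global sections, and $H^1(\mi_Y(i-1))$ injects into $H^1(\mi_Y(i))$. Serre vanishing gives $H^1(\mi_Y(k))=0$. An isolated point of $Y$ can thus be separated from the rest of $Y$ by a form of degree $k$. By $\mathrm{CB}(k)$, it does not belong to $\Sigma$.
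\end{proof}

For an irreducible component $C$ of a reduced curve $D$, let $C^\circ$ be the set of points of $C$ lying on no other component.

\begin{lem}[cf.~\cite{EP90}]\label{lem:many}
Let $D$ be a reduced curve of degree $s\leq m$, and let $\Sigma\subset D$ satisfy $\mathrm{CB}(m)$. If $C$ is a component of degree $e$, then $\Sigma\cap C^\circ$ is empty or has at least $e(m-s)$ points.
\end{lem}

\begin{proof}
After a general projection, we may assume that $D$ is a plane curve. Suppose $\Sigma'=\Sigma\cap C^\circ$ is nonempty. Multiplying by the equation of the other components shows that $\Sigma'$ satisfies $\mathrm{CB}(k)$ with $k=m-s+e$. All sections of $\mo_C(k)$ come from the plane, so $H^1(C,\mi_{\Sigma'}(k))\neq0$. By duality there is a nonzero, hence injective, map $\mi_{\Sigma'}(k)\to\omega_C=\mo_C(e-3)$. Comparing Euler characteristics gives $ek-|\Sigma'|\leq e(e-3)$, that is, $|\Sigma'|\geq e(m-s+3)$.
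\end{proof}

From now on, $Z$, $S$, $a$, $d$ and $X$ are as in Theorem~\ref{thm:large}. We put $m=d-a$, and let $K$ be an algebraic closure of $\CC(X)$.

A point $P\in S(K)$ is \emph{generic} if it lies over the generic point of $S$. For $0\neq\omega\in H^0(S,K_S)$, the form $P^*\omega\in\Omega^2_{K/\CC}$ is nonzero exactly when $P$ is generic. For a zero-cycle $z=\sum n_PP$ on $S_K$, we write $z^\gen$ for the part supported at generic points, and put $\|z\|=\sum|n_P|$. We call $z$ \emph{null} if
\[
z^*\omega:=\sum n_PP^*\omega=0\quad\text{for all }\omega\in H^0(S,K_S).
\]
If $z$ is null, so is $z^\gen$.

Every $z$ is the geometric generic fiber of a cycle $\Gamma'$ on $X'\times S$, with $X'$ smooth projective and generically finite over $X$. Then $z^*\omega=\Gamma'^*\omega$, and in particular rationally trivial cycles are null \cite{Mum69}.

\begin{lem}\label{lem:null}
The following statements hold.
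\begin{enumerate}
\item The support of a null cycle $z=z^\gen$ satisfies $\mathrm{CB}(m)$.
\item If $C\subset Z_K$ is an irreducible curve not contained in $S_K$, then $C\cdot S$ is null.
\item An irreducible curve $C\subset S_K$ with $2\deg C<m+2$ contains no generic point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By adjunction, $K_S=(K_Z+aH)|_S+mH|_S$. Choose a section $\theta$ of $K_Z+aH$ and a linear form $x_0$, neither vanishing identically on $S$, and put $\omega_0=x_0^m\theta|_S$. Testing $z$ on $F\theta|_S$ gives
\[
\sum n_P\,(F/x_0^m)(P)\,P^*\omega_0=0
\]
for every complex form $F$ of degree $m$. By linearity the same holds for forms with coefficients in $K$. Since each $n_PP^*\omega_0$ is nonzero, this is (1).

(2) Spread $C$ out to a cycle $\mathcal C$ on $X'\times Z$, and let $\iota\colon S\to Z$ be the inclusion. Then $(C\cdot S)^*\omega=\mathcal C^*\iota_*\omega$. This vanishes, because $h^{3,1}(Z)=h^{0,2}(Z)=0$.

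(3) Suppose $P\in C$ is generic. Take a ratio of linear forms that vanishes at $P$ but not identically on $C$. The generic part of its divisor on $C$ is a nonzero null cycle with at most $2\deg C$ points. This contradicts (1).
\end{proof}

\begin{prop}\label{prop:descent}
Let $z=z^\gen$ be a null cycle with $\|z\|\leq d^2/(16a)$. Then
\[
z=\sum c_j\,(C_j\cdot S)^\gen
\]
for some integers $c_j$ and irreducible curves $C_j\subset Z_K$ not contained in $S_K$.
\end{prop}

\begin{proof}
We use induction on $\|z\|$. Let $z=\sum n_PP\neq0$, with support $\Sigma$. Since $a\geq3$ and $d\geq10a$, we have $m\geq0.9d$ and $|\Sigma|\leq d^2/48\leq m^2/9$. By Lemmas~\ref{lem:null}(1) and \ref{lem:curve}, $\Sigma$ lies on a reduced curve $D$ of degree $s<0.07d$. Discarding components, we may assume that $\Sigma\cap C^\circ\neq\emptyset$ for each component $C$. Put
\[
b=a+s<0.17d .
\]

Let $C$ be a component, of degree $e$. By Lemma~\ref{lem:many},
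\begin{equation}\label{eq:count}
|\Sigma\cap C^\circ|\geq e(d-b).
\end{equation}
As $d-b>a$, B\'ezout's theorem gives $C\subset Z_K$. By Lemma~\ref{lem:null}(3), $C\not\subset S_K$. So $C\cdot S$ is an effective cycle of degree $ed$ whose support contains $\Sigma\cap C^\circ$. Call a point of $\Sigma\cap C^\circ$ \emph{simple} if it has multiplicity one in $C\cdot S$. By \eqref{eq:count}, at most $eb$ of these points are not simple. Hence there are at least $e(d-2b)$ simple points on $C$.

We claim that, for some component $C$, some integer $c\neq0$ occurs as the coefficient $n_P$ of more than $eb$ simple points of $C$. Suppose not. Then, on each component and for each $j\geq0$, at most $2ebj$ simple points have $|n_P|\leq j$. It follows that
\[
\sum_{P\in C^\circ}|n_P|\ \geq\ \sum_{j\geq0}\max\{e(d-2b)-2ebj,\,0\}\ \geq\ \frac{e(d-2b)^2}{4b}.
\]
Sum over the components, and use $b\leq(a+1)s\leq 4as/3$. We get
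\[
\|z\|\geq\frac{s(d-2b)^2}{4b}\geq\frac{3(0.66d)^2}{16a}>\frac{d^2}{16a},
\]
a contradiction. This proves the claim.

For such $C$ and $c$, set
\[
z'=z-c\,(C\cdot S)^\gen .
\]
This cycle is null by Lemma~\ref{lem:null}(2), and is supported on $D$. Its support on $C^\circ$ lies in $C\cap S_K$, which has at most $ed$ points, and more than $eb$ of them have been cancelled. So fewer than $e(d-b)=e(m-s)$ remain. By Lemmas~\ref{lem:null}(1) and \ref{lem:many}, none remain.

Passing from $z$ to $z'$ therefore removes from $\|z\|$ the whole contribution of $C^\circ$. The coefficients there are nonzero multiples of $c$, so this contribution is at least $|c|e(d-b)$. By \eqref{eq:count}, the part of $C\cdot S$ outside $C^\circ$ has degree at most $eb$. Hence
\[
\|z'\|\leq\|z\|-|c|e(d-b)+|c|eb<\|z\|,
\]
and the induction hypothesis applies to $z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
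Suppose $\Gamma^*H^{2,0}(S)=0$. Then the geometric generic fiber $\Gamma_K$ is null, and Proposition~\ref{prop:descent} applies to $(\Gamma_K)^\gen$. Choose a generically finite surjective morphism $p\colon X'\to X$, with $X'$ smooth projective, such that the finitely many points and curves involved are defined over $\CC(X')$. Spreading out gives
\[
(p\times\id)^*\Gamma=(\id\times\iota)^*\mathcal C+\Gamma_1+\Gamma_2\quad\text{in }\CH^2(X'\times S).
\]
Here $\mathcal C\in\CH^2(X'\times Z)$. The cycle $\Gamma_1$ is a combination of graphs of non-dominant rational maps $X'\dashrightarrow S$, and $\Gamma_2$ does not dominate $X'$.

Each of the three terms kills $\CH_0(X')_\alb$. For $\Gamma_2$ this follows from the moving lemma. Each graph in $\Gamma_1$ acts through a point or a smooth projective curve, whose Albanese kernel is zero. For the first term, the composite of $\mathcal C_*$ with the Abel--Jacobi map of $Z$ factors, on cycles of degree zero, through the Albanese variety of $X'$. Since $\CH_0(Z)=\mathbb Z$, the Abel--Jacobi map is injective on algebraically trivial cycles of codimension two \cite[Theorem~1]{BS83}. Thus $\mathcal C_*\CH_0(X')_\alb=0$.

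For $\alpha\in\CH_0(X)_\alb$ we have $p^*\alpha\in\CH_0(X')_\alb$. Therefore
\[
(\deg p)\,\Gamma_*\alpha=\Gamma_*p_*p^*\alpha=0 .
\]
As $\CH_0(S)_\alb$ has no torsion, $\Gamma_*\alpha=0$.
\end{proof}

\end{document}
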